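\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\la{\langle}\def\ra{\rangle}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\z#1{{\bf Z}(#1)}
\def\Nv#1{{\bf N}(#1)}
\def\Pv#1{{\rm P}_{\bf v}(#1)}
\def\nor{\trianglelefteq}
\def\eps{\varepsilon}
\def\cN{\mathcal N}
\def\m{{\bf m}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{hy}[lem]{Setting}

\title{Solvable groups with a positive proportion\\ of non-vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pv G$ be the proportion of the elements of a finite group $G$ at which some irreducible character takes the value zero. The groups with $\Pv G<\Pv{A_7}$ are known to have an abelian normal subgroup of index at most $6$. We show that for solvable groups this phenomenon persists on the whole interval $[0,1)$: if $\Pv G\le 1-\eps$, then $G$ has an abelian characteristic subgroup whose index is bounded in terms of $\eps$ alone.
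\end{abstract}

\textbf{2020 MR Subject Classification}\,\, 20C15, 20D10, 20E18.

\section{Introduction}

An element $x$ of a finite group $G$ is \emph{non-vanishing} if $\chi(x)\ne0$ for every $\chi\in\irr G$. Let $\Nv G$ be the set of these elements, so that
$$\Pv G=1-\frac{|\Nv G|}{|G|}$$
is the proportion of vanishing elements of $G$. The basic problem about this invariant is to determine what an upper bound on $\Pv G$ says about the structure of $G$.

L. Morotti and H. Tong-Viet \cite{MTV} proved that $\Pv G\ge\frac12$ for nonabelian $G$, and A. Moret\'o and P.H. Tiep \cite{MT} proved that $\Pv G\ge\Pv{A_7}=\frac{1067}{1260}$ for nonsolvable $G$. Below the latter threshold, Y. Zeng, D. Yang and S. Dolfi showed in \cite{ZYD} that $\Nv G$ is an abelian normal subgroup of index at most $6$, and they classified the groups that occur in \cite{YZD}. This description does not extend to larger values: $\Nv G$ need not be a subgroup \cite[Lemma 3.3]{ZYD}, and a non-vanishing element of a solvable group need not lie in any abelian normal subgroup \cite{INW}.

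The conjecture of I.M. Isaacs, G. Navarro and T. Wolf \cite{INW}, recently proved by Q. Yan and J. Zhang \cite{YZ} and by D. Rossi \cite{Ro}, places $\Nv G$ inside the Fitting subgroup when $G$ is solvable. So a solvable group with $\Pv G\le1-\eps$ has a nilpotent normal subgroup of index at most $1/\eps$. This gives no control on the nilpotent subgroup itself, not even on its derived length. Our main result shows that it is almost abelian.

\begin{thmA}
For every $\eps>0$ there is an integer $f(\eps)$ with the following property. If $G$ is a finite solvable group such that $\Pv G\le 1-\eps$, and $M=\la\Nv G\ra$, then
$$[G:\z M]\le f(\eps).$$
In particular, $G$ has an abelian characteristic subgroup of index at most $f(\eps)$.
\end{thmA}

\begin{corB}
For finite solvable groups, $\Pv G$ tends to $1$ as the largest irreducible character degree of $G$ tends to infinity.
\end{corB}

Theorem A is a counterpart of P.M. Neumann's theorem \cite{Ne} on groups with commuting probability at least $\eps$. Its conclusion is stronger, since extraspecial $2$-groups have commuting probability above $\frac12$ and no abelian subgroup of bounded index. The abelian subgroup cannot be taken central in $G$, as dihedral groups of twice odd order show. Our proof uses compactness and gives no explicit value of $f(\eps)$. We do not treat nonsolvable groups.

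The proof passes to a profinite group with an open normal pro-$p$ subgroup $P$. There, limits of inertia subgroups behave like the Levi subgroups and maximal tori of a $p$-adic Lie group. A set of non-vanishing elements of positive measure forces all these ``tori'' to be conjugate. We then show that suitable elements of the group leave a torus essentially invariant, in analogy with the theorem of A. Borel and G. Mostow \cite{BM} on Cartan subalgebras. This reduces the problem to conjugation by a pro-$p$ group, where a version of the $p$-group argument of \cite{INW} applies. We borrow the notion of a generous subgroup from groups of finite Morley rank \cite{Ja}, and the martingale of fixed points from arithmetic dynamics \cite{Jo}. The comparison of a derived series with Kreknin's theorem on Lie rings is inspired by \cite{Sh}. The analogue of Kreknin's theorem for groups, listed as open in \cite{Kh}, is not needed.

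Section 2 lists the known results that we use. Section 3 develops the profinite tools, and Theorem A is proved in Section 4. For characters we follow \cite{Is}, and for pro-$p$ groups \cite{DDMS}. In a profinite group, subgroups are closed unless otherwise stated, generation is topological, and characters are continuous.

\section{Preliminaries}

For a subset $X$ of a group $G$, we write $X^G$ for the union of the conjugates of $X$. For an abelian group $V$ we write $\hat V=\irr V$. If $V$ is finite and $u\in{\rm Aut}(V)$, then $|\cent Vu|=|\cent{\hat V}u|$ and $|[V,u]|=[V:\cent Vu]$.

We use the following standard facts freely. An automorphism of a finite group has no more fixed points on an invariant section than on the group, and under coprime action fixed points lift from quotients. A profinite group is center-by-finite if and only if its derived subgroup is finite. An irreducible character of degree at most $p^a$ of a pro-$p$ group $X$ has $X^{(a+1)}$ in its kernel.

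\begin{thm}[\cite{YZ,Ro}]\label{inw}
If $G$ is a finite solvable group, then $\Nv G$ is contained in the Fitting subgroup of $G$.
\end{thm}

\begin{lem}[{\cite[Theorem 12.23]{Is}}]\label{ip}
A finite group whose irreducible characters have degree at most $b$ has an abelian subgroup of index bounded in terms of $b$. By compactness, the same holds for profinite groups.
\end{lem}

\begin{lem}[{\cite[Theorems 13.1 and 13.29]{Is}}]\label{gl}
Let a finite solvable $p'$-group $R$ act on a finite $p$-group $X$. There is a bijection $\eta\mapsto\eta^*$ from the $R$-invariant members of $\irr X$ onto $\irr{\cent XR}$, which commutes with the automorphisms of $X$ centralizing $R$. If $Y\nor X$ and $\theta\in\irr Y$ are $R$-invariant, then $\eta$ lies over $\theta$ if and only if $\eta^*$ lies over $\theta^*$. By inflation, the same holds for pro-$p$ groups.
\end{lem}

\begin{thm}\label{aut}
\begin{description}
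\item[(1)] {\rm (Higman \cite{Hi})} A finite nilpotent group with a fixed-point-free automorphism of prime order $q$ has class bounded in terms of $q$.
\item[(2)] {\rm (Kreknin \cite{Kr})} A Lie algebra over $\mathbb Z_p$ with a fixed-point-free automorphism of order $n$ prime to $p$ is solvable, of derived length bounded in terms of $n$.
\item[(3)] {\rm (Shalev \cite{Sh})} A finite $p$-group with an automorphism of order $p^k$ that has $p^m$ fixed points has derived length bounded in terms of $p$, $k$ and $m$.
\end{description}
\end{thm}

\begin{lem}[{\cite[Chapters 4, 7 and 11]{DDMS}}]\label{laz}
Let $E$ be a finitely generated pro-$p$ group.
\begin{description}
\item[(1)] If $E$ has finite rank, it has an open characteristic uniform subgroup. This subgroup is torsion-free, carries a natural structure of Lie algebra over $\mathbb Z_p$, and is solvable if this Lie algebra is solvable.
\item[(2)] The dimension subgroups $E_1=E$, $E_n=[E_{n-1},E]E_{\lceil n/p\rceil}^{\,p}$ are open, have trivial intersection, and satisfy $[E_a,E_b]\le E_{a+b}$ and $E_a^p\le E_{pa}$. If $E_n=E_{n+1}$ for some $n$, then $E$ has finite rank.
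\end{description}
\end{lem}

The next lemma is a quantitative form of the argument used in \cite{INW} for $p$-groups.

\begin{lem}\label{count}
Let a finite $p$-group $S$ act on a finite abelian $p$-group $W$, and let $t\in S$. If $F_1,\dots,F_m$ are subgroups of $W$ whose union meets every $S$-orbit, then $|[W,t]|\le\prod_i|[F_i,t]|$.
\end{lem}
\begin{proof}
Let $1=W_0<\dots<W_n=W$ be an $S$-invariant series with factors of order $p$. Exactly $\log_p|[W,t]|$ indices $j$ satisfy $[W_j,t]>[W_{j-1},t]$. For such $j$, the $S$-invariant set $W_j-W_{j-1}$ contains an element $w$ of some $F_i$. Since $W_j=\la w\ra W_{j-1}$, we have $[w,t]\notin[W_{j-1},t]$. Hence the chain of subgroups $[F_i,t]\cap[W_l,t]$ grows at $l=j$. For a given $i$, this happens at most $\log_p|[F_i,t]|$ times.
\end{proof}

\section{Auxiliary results}

The following setting is in force throughout this section.

\begin{hy}\label{hyp}
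Let $p$ be a prime and $\eps>0$. Let $G$ be a second countable profinite group, possibly finite, with normalized Haar measure $\m$. Let $P$ be an open normal pro-$p$ subgroup such that $G/P$ is solvable. Let $\cN$ be a closed $G$-invariant generating subset of $P$ with $\m(\cN)\ge\eps$. Assume that for all $x\in\cN$ and $\theta\in\irr P$ there is $g\in G$ with $\theta(x^g)\ne0$.
\end{hy}

Setting \ref{hyp} is inherited by $G/X$ whenever $X\le P$ is normal in $G$. We call a subgroup $L\le P$ \emph{large} if $\cN\subseteq L^G$, and \emph{generous} if $\m(L^G)>0$. An open subgroup from which an irreducible character of $P$ is induced is large. By compactness, the intersection of a descending chain of large subgroups is large.

\begin{lem}\label{gen}
Let $M\le L\le P$, and assume that $\delta=\m(M^G)>0$.
\begin{description}
\item[(1)] $[\norm GM:M]\le1/\delta$.
\item[(2)] If $L=\la M,X\ra$ for a set $X$, then $L=\la M,X_0\ra$ for a finite subset $X_0$ of $X$.
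\item[(3)] If $Y\nor L$ and the center of $L/Y$ has finite index $z$, then $[L:MY]\le z/\delta$.
\item[(4)] If $L_0>\dots>L_r$ are large subgroups, each of infinite index in the preceding one, then $p^r\le1/\eps$.
\end{description}
\end{lem}
\begin{proof}
For open $M$, part (1) follows by counting conjugates. In general, apply this to $MU$ for all open $U\nor G$. By (1), the normal subgroup $M\Phi(L)$ of $L$ is open in $L$, which gives (2). The preimage of $\z{L/Y}$ normalizes $MY$, which gives (3).

(4) Let $P=Y_0>Y_1>\cdots$ be open normal subgroups of $P$, with consecutive indices $p$ and trivial intersection. Say that a subgroup $X$ covers $k$ if $Y_k\le XY_{k+1}$. Infinitely many $k$ are covered by $L_{i-1}$ and not by $L_i$. Choose such a $k_i$ for each $i$, with $k_1>\dots>k_r$, and consider the subgroups
$$A=L_r\prod_{i=1}^r(L_{i-1}\cap Y_{k_i+1}),\qquad A^+=L_r\prod_{i=1}^r(L_{i-1}\cap Y_{k_i}).$$
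An element $a$ of $L_{i-1}\cap Y_{k_i}$ normalizes the factors of $A$ with index $j\le i$. The remaining factors lie in $L_{i-1}$, and $[L_{i-1},a]\le L_{i-1}\cap Y_{k_i+1}$. Thus $A\nor A^+$. As $A\le L_iY_{k_i+1}$, the group $A$ covers no $k_i$, whereas $A^+$ covers all of them. So $[A^+:A]\ge p^r$, and (1) applies.
\end{proof}

\subsection{Admissible subgroups}

Let $L\le P$, and let $L_*$ be an open normal subgroup of $L$. Suppose that $X_1\le\dots\le X_r\le L_*$ are open subgroups, that $\mu$ is a linear character of $X_r$, and that $L=J_0\ge\dots\ge J_r$ satisfy the following: $X_i\nor J_{i-1}$, and $J_i$ is the stabilizer of $\mu_{X_i}$ in $J_{i-1}$. We then call $J_r$ a \emph{Clifford subgroup} of $(L,L_*)$; the case $r=0$ is allowed. If $X_r\le Y\le L$, repeated use of the Clifford correspondence shows that induction is a bijection
\begin{equation}\label{cc}
\irr{J_r\cap Y\mid\mu}\longrightarrow\irr{Y\mid\mu}.
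\end{equation}

We say that $L$ is \emph{admissible} if, for some $L_*$, all Clifford subgroups of $(L,L_*)$ are large. The symbol $L_*$ will always denote such a subgroup. By \eqref{cc}, $P$ is admissible with $P_*=P$. A subgroup $L\le P$ that has an open admissible subgroup $M$ is admissible: take $L_*\le M_*$ and intersect the $J_i$ with $M$.

A \emph{series} of $L$ is a sequence $L_*\ge Y_0\ge Y_1\ge\cdots$ of open normal subgroups of $L$, with consecutive indices at most $p$ and trivial intersection. A \emph{flag} along it is a sequence $\xi_k\in\irr{Y_k}$ such that $\xi_k$ lies over $\xi_{k+1}$.

\begin{lem}\label{flag}
For every flag $(\xi_k)$ there are Clifford subgroups $I_0\le I_1\le\cdots$ of $(L,L_*)$, and $I_k$-invariant linear characters $\mu_k$ of $I_k\cap Y_k$, such that:
\begin{description}
\item[(1)] $I_k\cap Y_k=I_{k+1}\cap Y_k$, the character $\mu_k$ extends $\mu_{k+1}$, and $I_k$ is its stabilizer in $I_{k+1}$, of index at most $p$;
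\item[(2)] $\mu_k$ induces $\xi_k$, and the stabilizer of $\xi_k$ in $L$ is $I_kY_k$.
\end{description}
\end{lem}
\begin{proof}
For large $k$ the character $\xi_k$ is trivial, and we put $I_k=L$ and $\mu_k=\xi_k$. We proceed downwards. By \eqref{cc}, $\xi_k$ is induced from a unique $\mu_k\in\irr{I_{k+1}\cap Y_k\mid\mu_{k+1}}$. As $[Y_k:Y_{k+1}]\le p$, the character $\mu_k$ is one of at most $p$ extensions of $\mu_{k+1}$. Let $I_k$ be its stabilizer in $I_{k+1}$. Clearly $I_kY_k$ fixes $\xi_k$. Conversely, an element fixing $\xi_k$ can be changed modulo $Y_k$ so as to fix $\xi_{k+1}$, and then so as to lie in $I_{k+1}$. It then fixes $\mu_k$, by uniqueness.
\end{proof}

\begin{lem}\label{stab}
Let $L$ be admissible, and let $Y\le V\le Z\le L_*$ be normal subgroups of $L$.
\begin{description}
\item[(1)] The stabilizer in $L$ of any $\chi\in\irr Z$ is large.
\item[(2)] If $V/Y$ is abelian and $Z/V\le\z{L/V}$, then $\chi(1)\le1/\eps$ for all $\chi\in\irr{Z/Y}$.
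\end{description}
\end{lem}
\begin{proof}
After multiplying $Y$, $V$ and $Z$ by a small open normal subgroup of $L$, we may assume that they are open. Take a series through $V$ with $Y_0=Z$, and a flag with $\xi_0=\chi$. Part (1) follows from Lemma \ref{flag}. In (2), the term of the flag on $V$ is linear, so $V\le I_0$ and $Z$ normalizes $I_0$. Hence $\chi(1)=[Z:Z\cap I_0]\le1/\eps$ by Lemma \ref{gen}(1).
\end{proof}

\begin{pro}\label{dl}
If $G$ is finite and $P$ has derived length $d$, then $[G:\z P]$ is bounded in terms of $\eps$ and $d$.
\end{pro}
\begin{proof}
We have $[G:P]\le1/\eps$, so we may assume $d\ge1$. Put $V=P^{(d-1)}$ and $Z/V=\z{P/V}$. By induction, $[G:Z]$ is bounded. By Lemmas \ref{stab}(2) and \ref{ip}, $Z$ contains an abelian subgroup $A\nor G$ of bounded index. For $x\in\cN$, Lemma \ref{stab}(1) shows that $\hat A$ is the union of at most $[G:A]$ conjugates of $\cent{\hat A}x$. So $[A:\cent Ax]\le[G:A]$. Finally, $P$ is generated by $A$ and at most $[G:A]$ elements of $\cN$.
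\end{proof}

We now show that limits of inertia subgroups are admissible.

\begin{pro}\label{lim}
Let $L$ be admissible. For $n\ge1$, let $(\xi_{n,k})_k$ be flags along a fixed series $(Y_k)$, with $I_{n,k}$ and $\mu_{n,k}$ as in Lemma \ref{flag}. After passing to a subsequence, there are an admissible subgroup $M\le L$ and an integer $k_0$ such that, for every $l\ge k_0$ and all sufficiently large $n$,
$$I_{n,l}=I_{n,k_0}\qquad\text{and}\qquad I_{n,l}Y_l=MY_l.$$
\end{pro}
\begin{proof}
We may assume that, for all $k$ and $l$, the subgroup $I_{n,k}Y_l$ is independent of $n$ for large $n$. Its eventual value is $M_kY_l$, for a subgroup $M_k$ that does not depend on $l$. The $M_k$ are large and increase with $k$. By Lemma \ref{gen}(2), they equal a fixed $M$ for all $k\ge k_0$. For such $k$ and large $n$ we have $I_{n,k}Y_k=I_{n,k+1}Y_k$, so $I_{n,k}=I_{n,k+1}$ by Lemma \ref{flag}(1). This proves the displayed formulas.

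Put $M_*=M\cap Y_{k_0}$, and let $J$ be a Clifford subgroup of $(M,M_*)$, defined by subgroups $X_1,\dots,X_r$ and a character $\nu$. Choose $l\ge k_0$ with $M\cap Y_l\le\ker(\nu_{X_1})$, take $n$ large, and write $I=I_{n,l}$. Use the isomorphism $I/(I\cap Y_l)\cong M/(M\cap Y_l)$ to pull $X_i$, $\nu$ and $J$ back to $\tilde X_i\le I\cap Y_{k_0}$, $\tilde\nu$ and $\tilde J\le I$. The linear character $\mu_{n,k_0}$ of $I\cap Y_{k_0}$ is $I$-invariant and extends $\mu_{n,l}$. Append the $\tilde X_i$ to the subgroups that define $I_{n,l}$, and use the character $\mu_{n,k_0}\tilde\nu$ of $\tilde X_r$. This exhibits $\tilde J$ as a Clifford subgroup of $(L,L_*)$. So $JY_l=\tilde JY_l$ is large for all large $l$, and therefore $J$ is large.
\end{proof}

\begin{cor}\label{va}
$P$ has a virtually abelian admissible subgroup.
\end{cor}
\begin{proof}
Apply Proposition \ref{lim} to $L=Y_0=P$, with $\xi_{n,0}$ of largest degree in $\irr{P/Y_n}$, and keep the notation of its proof. For large $n$, the character $\mu_{n,k_0}\tilde\nu$ is trivial on $Y_n$. So, by \eqref{cc}, some irreducible character of $P/Y_n$ is induced from $\tilde J$. Thus
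$$[P:I][M:J]=[P:\tilde J]\le\xi_{n,0}(1)=[P:I_{n,0}]\le p^{k_0}[P:I].$$
Every Clifford subgroup of $(M,M_*)$ therefore has index at most $p^{k_0}$. By Lemma \ref{flag}, the character degrees of $M_*$ are bounded, and Lemma \ref{ip} applies.
\end{proof}

We call an admissible subgroup \emph{reduced} if all its virtually abelian quotients are center-by-finite.

\begin{lem}\label{red}
Let $L$ be admissible.
\begin{description}
\item[(1)] $L$ has an open reduced admissible subgroup $L^\circ$ that is normalized by $\norm GL$.
\item[(2)] If $L$ is reduced, then every solvable quotient of $L$ is center-by-finite. Consequently, $L^{(a)}$ is open in $L'$ for all $a\ge1$, the group $L'$ is finitely generated, and each open subgroup of $L'$ has only finitely many irreducible characters of any given degree.
\end{description}
\end{lem}
\begin{proof}
(1) If $L/X$ is virtually abelian, let $F/X=F(X)/X$ be the subgroup of its elements with finitely many conjugates. It is open, normal and center-by-finite. We claim that $F$ is admissible, with $F_*=F\cap L_*$.

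Let $J$ be a Clifford subgroup of $(F,F_*)$, defined by $X_1,\dots,X_r$ and $\nu$. Choose an open $U\nor L$, inside $F_*$ and $\ker(\nu_{X_1})$, such that $A=UX/X$ is central in $F/X$ and meets $(F/X)'$ trivially. For $u\in L-F$, the subgroup $\cent{\hat A}u$ has infinite index in $\hat A$ and depends only on $uF$. A group is not a finite union of subgroups of infinite index, so some $\lambda\in\hat A$ has stabilizer exactly $F$. Extend $\lambda$ to a linear character of $F$. Then $U,X_1,\dots,X_r$ and $\lambda\nu$ exhibit $J$ as a Clifford subgroup of $(L,L_*)$. The claim follows.

By Lemma \ref{gen}(1), $[L:F(X)]\le1/\eps$. Also $F(X\cap Y)=F(X)\cap F(Y)$. So there is a smallest subgroup $L^\circ$ of the form $F(X)$. If $L^\circ/X$ is virtually abelian, then so is $L/X_0$, where $X_0$ is the core of $X$ in $L$. Since $L^\circ\le F(X_0)$, the group $L^\circ$ is reduced.

(2) Suppose that $V/Y$ is abelian and $L/V$ is center-by-finite, with center $Z/V$. Apply Lemma \ref{stab}(2) to the intersections of $Y$, $V$ and $Z$ with $L_*$. By Lemma \ref{ip}, $L/Y$ is virtually abelian, hence center-by-finite. The first assertion follows by induction on the derived length, and the others follow from the facts recalled in Section 2.
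\end{proof}

Since $P^\circ$ is large and normal in $G$, it contains $\cN$. So $P=P^\circ$ is reduced. By Corollary \ref{va} and Lemma \ref{red}, we can fix from now on
$$\text{a large center-by-finite subgroup } K\le P.$$

\subsection{Invariant admissible subgroups}

Let $\Sigma\subseteq G$. We call $L$ \emph{$\Sigma$-minimal} if $L$ is a reduced admissible subgroup normalized by $\Sigma$, and no admissible subgroup of infinite index in $L$ is normalized by $\Sigma$. By Lemmas \ref{gen}(4) and \ref{red}(1), every admissible subgroup normalized by $\Sigma$ contains a $\Sigma$-minimal one.

\begin{pro}\label{fpf}
Let $R$ be a $p'$-subgroup of $G$, let $y\in\cent GR$, and let $L$ be $(R\cup\{y\})$-minimal. Put $D=L'$ and $C=\cent DR$. Then the number of fixed points of $y$ on $C/(C\cap U)$ is bounded as $U$ ranges over the open normal subgroups of $G$. In particular, if $y=1$ then $C$ is finite.
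\end{pro}
\begin{proof}
Choose open normal subgroups $U_0\ge U_1\ge\cdots$ of $G$ with trivial intersection and $L\cap U_0\le L_*$. Write $L_j$, $D_j$ and $C_j$ for the intersections of $L$, $D$ and $C$ with $U_j$. Let $\chi\in\irr{C_j}$ be $y$-invariant, afforded by $\rho$, and let $\tau_\chi$ be an operator of finite order that intertwines $\rho$ and its $y$-conjugate. Call $\chi$ \emph{supported} if ${\rm tr}\,\tau_\chi\ne0$. A supported character of $C_j$ has a supported constituent on $C_{j+1}$. Indeed, $\tau_\chi$ must have nonzero trace on some homogeneous component, and there it is a tensor product with the intertwining operator of the constituent as one factor.

By the second orthogonality relation in a semidirect product, the number of fixed points of $y$ on $C_0/C_j$ is $\sum|{\rm tr}\,\tau_\chi|^2$, where $\chi$ runs over the $y$-invariant members of $\irr{C_0/C_j}$. So, if the conclusion fails, $C_0$ has infinitely many supported characters. By Lemma \ref{gl}, there are then characters $\eta_{n,j}\in\irr{D_j}$, invariant under $R$ and $y$, such that $\eta_{n,j}$ lies over $\eta_{n,j+1}$ and the $\eta_{n,0}$ are distinct. By Lemma \ref{red}(2), $\eta_{n,0}(1)\to\infty$.

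Choose $\xi_{n,j}\in\irr{L_j}$ over $\eta_{n,j}$, in such a way that $\xi_{n,j}$ lies over $\xi_{n,j+1}$. Refine $(L_j)$ to a series $(Y_k)$, complete these characters to flags, and let $M$ and $k_0$ be given by Proposition \ref{lim}. There is $j_0$ such that, for $j\ge j_0$ and large $n$, the stabilizer of $\xi_{n,j}$ in $L$ is $ML_j$.

Let $S$ be the stabilizer of $\eta_{n,j}$ in $L$. By Clifford's theorem, $ML_j\le SL_j$. The group $L_j/D_j$ is central in $L/D_j$. Its dual acts transitively on $\irr{L_j\mid\eta_{n,j}}$ by multiplication, and this action commutes with that of $S$. Hence $S'$ fixes $\xi_{n,j}$, so $(SL_j)'\le ML_j$. Passing to a subsequence, we may assume that $SL_j$ has an eventual value $S_j$ for each $j$. Then $M^+=\bigcap_{j\ge j_0}S_j$ is normalized by $R$ and $y$, and $(M^+)'\le M\le M^+$. By Lemma \ref{gen}(1), $M$ is open in $M^+$, so $M^+$ is admissible. The minimality of $L$ now implies that $M$ is open in $L$.

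By Lemma \ref{red}(2), $E=M'$ is open in $D$ and finitely generated. Choose $l\ge k_0$ with $D\cap Y_l\le\Phi(E)$. For large $n$, the group $I=I_{n,k_0}$ satisfies $IY_l=MY_l$. So $E\le I'(D\cap Y_l)$, and hence $E\le I$. Moreover, $[L:ID]\le1/\eps$ by Lemma \ref{gen}(1). Thus $[L:I]$ is bounded independently of $n$. This is a contradiction, because $\eta_{n,0}(1)\le\xi_{n,0}(1)\le p^{k_0}[L:I]$ by Lemma \ref{flag}.
\end{proof}

\begin{pro}\label{hall}
Let $R_0$ be a $p'$-subgroup of $G$, and assume that $\cent P{R_0}$ contains an element of infinite order. Then there is a large center-by-finite subgroup $L$ such that $\z L\cap\cent P{R_0}\ne1$.
\end{pro}
\begin{proof}
We start with a construction. Let $R\le R_0$, let $t\in\cent P{R_0}$ have infinite order, and let $A$ be an admissible subgroup normalized by $R$ and $t$. By Lemma \ref{gen}(4), $A$ contains a subgroup $L$ that is $(R\cup\{t^{p^k}\})$-minimal for all large $k$. By Lemma \ref{gen}(1), $L$ contains a power of $t$, and we replace $t$ by a suitable such power. Proposition \ref{fpf} then gives:
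\begin{equation}\label{pow}
\text{no power $t^{p^k}$ centralizes an infinite invariant section of $\cent{L'}R$.}
\end{equation}

Choose subgroups $R_0\rhd R_1\rhd\dots\rhd R_n=1$ with factors of prime order. We show by induction that there is a reduced admissible subgroup $L_i$, normalized by $R_i$, that contains an element $t_i\in\cent P{R_0}$ of infinite order and has $\cent{L_i'}{R_i}$ finite.

For $i=0$, apply the construction with $A=P$ and $R=R_0$. By \eqref{pow}, $t$ has infinite order modulo $L'$. Let $L_0\le L$ be $R_0$-minimal, so that $\cent{L_0'}{R_0}$ is finite by Proposition \ref{fpf}. By Lemma \ref{gen}(1), $L_0L'$ is open in $L$, so it contains a power of $t$. By coprime action, this power is congruent modulo $L'$ to an element $t_0$ of $\cent{L_0}{R_0}$, which has infinite order.

Given $L_i$ and $t_i$, apply the construction with $A=L_i$, $R=R_{i+1}$ and $t=t_i$. It suffices to show that $C=\cent{L'}R$ is finite. The group $R_i/R$ acts on $\cent{L_i'}R$ with finitely many fixed points. By Theorem \ref{aut}(1), there is an open $U\nor G$ such that $C\cap U$ is nilpotent, and we may assume that $L\cap U\le L_*$. By Lemmas \ref{stab}(1), \ref{red}(2) and \ref{gen}(3), the orbits of $L$ on $\irr{L'\cap U}$ have bounded size. So some $t^{p^k}$ fixes all these characters, and by Lemma \ref{gl} it fixes all irreducible characters of $C\cap U$. It therefore centralizes the abelianization of $C\cap U$, which is finite by \eqref{pow}. As $C\cap U$ is nilpotent, $C$ is finite.

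Finally, $L_n'$ is finite. So $L_n$ is center-by-finite, and its center contains a nontrivial power of $t_n$.
\end{proof}

\subsection{Thin subgroups}

In this subsection we assume that $P$ is not solvable. Choose an open $U\nor G$ with $U\le\la K^G\ra$ and $U\cap K\le\z K$, and put $E=P'\cap U$. By Lemma \ref{red}(2), $E$ is finitely generated, nonsolvable, and has finite abelianization. Let $(\Gamma_c)_{c\ge1}$ be the lower central series of $E$ if $E$ has finite rank, and its series of dimension subgroups otherwise.

In both cases the $\Gamma_c$ are normal in $G$ and open in $P'$, they have trivial intersection, and $[\Gamma_a,\Gamma_b]\le\Gamma_{a+b}$. Since $P/\Gamma_c$ is center-by-finite, $L\Gamma_c$ is open for every generous $L$, by Lemma \ref{gen}(3). We write
$$V_c=\Gamma_c/\Gamma_{2c},\qquad F_c(x)=\cent{\hat V_c}x.$$
The group $V_c$ is finite and abelian. Logarithms are to base $p$, and $o(c)$ refers to $c\to\infty$.

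\begin{lem}\label{grow}
$[K\Gamma_c:K\Gamma_{2c}]\ge p^{\lfloor c/3\rfloor}$.
\end{lem}
\begin{proof}
It suffices to show that $K\Gamma_n\ne K\Gamma_{n+2}$ when $p\nmid n+1$. Otherwise $\Gamma_n=(K\cap\Gamma_n)\Gamma_{n+2}$. Then $\Gamma_n/\Gamma_{n+2}$ is centralized by $K$, and hence by $E\le\la K^G\ra$. In both cases this gives $\Gamma_{n+1}=\Gamma_{n+2}$. That is impossible: in the first case $E$ would be nilpotent, and in the second it would have finite rank by Lemma \ref{laz}(2).
\end{proof}

For $M\le G$, let $f_M(x)$ be the number of fixed points of $x$ on $G/M$. If $M$ is open, then $\int f_M\,d\m=1$. For a large subgroup $L$, we say that $x$ is \emph{regular for $L$} if $f_{L\Gamma_c}(x)$ is bounded as $c$ varies. This property is invariant under conjugation, and it implies that $f_L(x)$ is finite.

\begin{lem}\label{reg}
Let $L$ be large.
\begin{description}
\item[(1)] Almost every $x\in G$ is regular for $L$.
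\item[(2)] If $K^g\cap L$ contains an element that is regular for $L$, then $K^g\cap L$ is open in $K^g$.
\item[(3)] There are a set $\cN_1\subseteq\cN$ of positive outer measure and generous subgroups $T_1,\dots,T_s\le L$, each open in a conjugate of $K$, with the following property. For every $x\in\cN_1$, the set $x^G\cap L$ is a union of $s$ classes of $L$, with representatives $x_i\in T_i$.
\end{description}
\end{lem}
\begin{proof}
(1) The average of $f_{L\Gamma_{c+1}}$ over a coset $x\Gamma_c$ is the number of $x$-invariant $\Gamma_c$-orbits on $G/L\Gamma_{c+1}$, which is $f_{L\Gamma_c}(x)$. So these functions form a nonnegative martingale, and they converge almost everywhere to a finite limit.

(2) The group $\z{K^g}$ permutes the finitely many fixed points of that element on $G/L$.

(3) Let $x\in\cN$ be regular for $L$. After conjugation, we may assume that $x\in K$. The $L$-classes in $x^G\cap L$ are represented by elements $x^g\in K^g\cap L$, where $gL$ runs over some of the finitely many fixed points of $x$. By (2), the stabilizer of such a point in $K$ is open in $K$. There are countably many open subgroups of $K$, and one that contains a regular element fixes finitely many points. So, as $x$ varies, only countably many finite lists of cosets $gL$ occur. One list serves for a set $\cN_1$ of positive outer measure. The corresponding subgroups $T_i=K^g\cap L$ are generous, since $\cN_1\subseteq T_i^G$.
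\end{proof}

We call a large subgroup $L$ \emph{thin} if
$$\rho_L(c)=\log[G:K\Gamma_c]-\log[G:L\Gamma_c]$$
is $o(c)$. A large center-by-finite subgroup $L$ is thin, because $T_1$ is then open in $L$ by Lemma \ref{gen}(3).

\begin{pro}\label{thin}
Let $g\in G$ be a $p'$-element, or a $p$-element of finite order. Then every $\{g\}$-minimal subgroup $L$ is thin.
\end{pro}
\begin{proof}
Put $D=L'$. If $D$ is solvable, then it is finite by Lemma \ref{red}(2), and $L$ is thin. If $g$ is a $p$-element, then $D$ is solvable by Proposition \ref{fpf} (with $R=1$) and Theorem \ref{aut}(3). So let $g$ be a $p'$-element. By Proposition \ref{fpf}, $\cent Dg$ is finite. If $E$ has finite rank, then so does $D$, and $D$ is solvable by Lemma \ref{laz}(1) and Theorem \ref{aut}(2). We may therefore assume that the $\Gamma_c$ are the dimension subgroups. Then $V_c$ is elementary abelian.

Take $\cN_1$ and $T_1,\dots,T_s$ from Lemma \ref{reg}. Below, $W$, $X$ and $Y$ are normal subgroups of $L$ with solvable quotient, $Y\le X$, and $V=X/Y$ is abelian. The implied constants do not depend on $W$, $X$ and $Y$. By Lemmas \ref{red}(2) and \ref{gen}(3), we can define the finite numbers
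$$r_i(X)=\log[L:T_iX],\qquad r_i(X/Y)=r_i(Y)-r_i(X)=\log[X:(T_i\cap X)Y].$$

Given $Y$, choose open subgroups $M_i$ of $G$ with $M_i\cap L=T_iY$. The set where $f_{M_i}>b$ has measure at most $1/b$. So, for a constant $b$ independent of $Y$, some $x\in\cN_1$ has $f_{M_i}(x)\le b$ for all $i$. For this $x$,
\begin{equation}\label{few}
x_i\text{ has at most $b$ fixed points on }X/(T_i\cap X)Y.
\end{equation}
We draw three consequences.

\smallskip
(a) \emph{If $L$ centralizes $V$, then $r_i(X/Y)=O(1)$ for all $i$.} This is immediate from \eqref{few}.

\smallskip
(b) \emph{If $X\le D\cap L_*$ and $W$ centralizes $V$, then $r_i(X/Y)\le r_i(W)+O(1)$ for some $i$.}
The group $V$ is finite. By Lemma \ref{stab}(1), every member of $\hat V$ is fixed by an $L$-conjugate of some $x_i$. As $T_i$ is center-by-finite, $x_i$ has $O(p^{r_i(W)})$ conjugates in $L/W$. By \eqref{few}, each of them fixes at most $b|V|p^{-r_i(X/Y)}$ members of $\hat V$. Summing over $i$ gives (b).

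\smallskip
(c) \emph{If $V$ is finite and elementary abelian, then $r_j(X/Y)=O(r_i(X/Y)+1)$ for all $i$ and $j$.}
By Lemma \ref{gen}, $Q=\la T_i^L\ra$ has finite index $e$ in $L$ and is generated by finitely many conjugates of $T_i$. Each of them centralizes a subgroup of index $O(p^{r_i(X/Y)})$ in $V$. Hence $\log[V:\cent VQ]=O(r_i(X/Y)+1)$. On the elementary abelian group $X/(T_j\cap X)Y$, the element $x_j^e\in Q$ acts as $1+(x_j-1)^e$. By \eqref{few}, it has at most $b^e$ fixed points there. So $p^{r_j(X/Y)}\le b^e[V:\cent VQ]$, which proves (c).

\smallskip
Put $X_c=D\cap\Gamma_c$. Since $T_i$ is open in a conjugate of $K$, and $\Gamma_c\nor G$, we have $r_i(L\cap\Gamma_c)=\log[L\Gamma_c:T_i\Gamma_c]=\rho_L(c)+O(1)$. Also, $L$ centralizes $(L\cap\Gamma_c)/X_c$. By (a),
$$r_i(X_c)=\rho_L(c)+O(1)\quad\text{for every }i.$$
For $c$ large and $a\le c$, apply (b) to $X_c/X_{a+c}$ with $W=X_a$. We get $\rho_L(a+c)\le\rho_L(a)+\rho_L(c)+O(1)$. By the usual subadditivity argument, $\rho_L(c)=\alpha c+o(c)$ for some $\alpha\ge0$. We must show that $\alpha=0$.

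For large $c$, we have $X_c\le L_*$ and $\cent{X_c}g=1$. So $g$ acts without fixed points on the Lie algebra $\bigoplus_{m\ge1}X_{mc}/X_{(m+1)c}$. By Theorem \ref{aut}(2), this algebra has derived length at most $d$, where $d$ is independent of $c$. Define
$$Y_0=X_c,\qquad Y_k=Y_{k-1}'X_{(2^k+1)c}\quad(k\ge1).$$
Then $X_{(2^k+1)c}\le Y_k\le X_{2^kc}$, and $Y_k/X_{(2^k+1)c}$ lies in the $k$-th derived subalgebra. Hence $Y_d=X_{(2^d+1)c}$.

We claim that $r_j(Y_k)=2^k\alpha c+o(c)$ for all $j$ and all $k\le d$. This is true for $k=0$. Assume it for $k-1$, and apply (b) to $Y_{k-1}/Y_k$ with $W=Y_{k-1}$. For some $i$, which may depend on $c$,
$$r_i(Y_k)\le2r_i(Y_{k-1})+O(1)=2^k\alpha c+o(c).$$
Thus $r_i(X_{2^kc}/Y_k)=o(c)$. This section is elementary abelian, so by (c) the same estimate holds for every $j$. The claim follows. For $k=d$ it gives $(2^d+1)\alpha=2^d\alpha$, so $\alpha=0$.
\end{proof}

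\begin{lem}\label{same}
Let $L$ be thin, and let $x\in\cN\cap L$ be regular for $L$. If $u\in x^G\cap L$ or $u\in\z L$, then $|[F_c(x),u]|=p^{o(c)}$.
\end{lem}
\begin{proof}
Use bars for images modulo $\Gamma_{2c}$. By Lemma \ref{reg}(2), $x$ lies in a subgroup $T$ of $L$ that is open in a conjugate of $K$. As $L$ is thin, $[\bar L:\bar T]=p^{o(c)}$. So the class of $\bar x$ in $\bar L$ has size $p^k$ with $k=o(c)$. The class of $\bar u$ also has size $p^{o(c)}$.

Define $u_0=u$ and $u_{j+1}=[u_j,x]$. The centralizer of $\bar x$ is joined to $\bar L$ by a subnormal chain of length $k$, and commutation with $\bar x$ maps each term into the preceding one. Hence $\bar u_{k+1}=1$.

Let $W=\overline{L\cap\Gamma_c}\le V_c$. The number of fixed points of $x$ on $V_c/W$ is at most $f_{L\Gamma_{2c}}(x)$, so it is at most a constant $b$. Let $\Lambda$ be the group of those $\lambda\in F_c(x)$ that are trivial on $[W,x][W,u]$. Then $[F_c(x):\Lambda]=p^{o(c)}$, and the restriction to $W$ of each $\lambda\in\Lambda$ is $\la x,u\ra$-invariant.

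Let $\Lambda_j$ be the subgroup of $\Lambda$ fixed by $u_j,\dots,u_{k+1}$, so that $\Lambda_{k+1}=\Lambda$. Every $\lambda\in\Lambda_{j+1}$ is fixed by $x^{u_j}=xu_{j+1}^{-1}$. So $\lambda^{u_j^{-1}}\lambda^{-1}$ is an $x$-invariant character of $V_c/W$. This defines a homomorphism on $\Lambda_{j+1}$ with kernel $\Lambda_j$, and hence $[\Lambda_{j+1}:\Lambda_j]\le b$. Therefore $u$ centralizes a subgroup of index at most $b^{k+1}p^{o(c)}=p^{o(c)}$ in $F_c(x)$.
\end{proof}

\section{Proof of the main theorem}

The tools of Section 3 first yield the profinite form of the result.

\begin{thm}\label{prof}
In Setting \ref{hyp}, $P$ is solvable, and hence center-by-finite.
\end{thm}
\begin{proof}
Suppose that $P$ is not solvable. Let $(X_i)$ be a chain of normal subgroups of $G$ inside $P$, with every $P/X_i$ nonsolvable, and let $X$ be the closure of its union. By Lemma \ref{gen}(2), $KX=KX_i$ for some $i$. Then $X/X_i$ is a section of $K$, so it is solvable, and $P/X$ is nonsolvable. By Zorn's lemma, we may pass to a quotient and assume that $P/X$ is solvable for every nontrivial $X\nor G$ inside $P$. We choose $K$ and $(\Gamma_c)$ for this quotient.

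\smallskip
\emph{Step 1: choice of finitely many thin subgroups.}
Let $P\le B\nor H\le G$ with $[H:B]$ prime, and let $H_0$ be a Hall $p'$-subgroup of $H$. We claim that there is a thin subgroup $L$ such that one of the following holds:
\begin{description}
\item[(i)] some element of $H-B$ normalizes $L$;
\item[(ii)] $\z L\cap\cent P{H_0}\ne1$.
\end{description}
If $[H:B]\ne p$, apply Proposition \ref{thin} to an element of $H_0-B$. If $[H:B]=p$, then $H=B\norm H{H_0}$ by the Frattini argument, so $\norm H{H_0}-B$ contains a $p$-element $y$. If $y$ has finite order, Proposition \ref{thin} gives (i). Otherwise a power of $y$ is an element of infinite order in $\norm P{H_0}=\cent P{H_0}$, and Proposition \ref{hall} gives (ii).

Fix such $H_0$ and $L$ for each of the finitely many pairs $(H,B)$. By Lemma \ref{reg}(1), there is $x\in\cN\cap K$ that is regular for $K$ and for all these subgroups $L$.

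\smallskip
\emph{Step 2: the set $\Delta=\{t\in P: |[V_c,t]|=p^{o(c)}\}$ is trivial.}
This set is an abstract normal subgroup of $G$. The element $x$ has boundedly many fixed points on $\Gamma_c/(K\cap\Gamma_c)\Gamma_{2c}$, so $x\notin\Delta$ by Lemma \ref{grow}.

Suppose that $\Delta\ne1$. Its closure $X$ is not solvable, since $P/X$ is. So $Y=X'$ is nontrivial, and $P/Y$ is center-by-finite by Lemma \ref{red}(2). Thus $Y$ is open in $P'$, and it is finitely generated. As $\Delta\cap Y$ is dense in $Y$, finitely many elements of $\Delta$ generate $Y$. Hence $|[V_c,Y]|=p^{o(c)}$.

Let $m$ be the number of conjugates of $x$ in $G/Y$, which is finite, and put $W=V_c/[V_c,Y]$. By Lemma \ref{stab}(1), $\hat W$ is the union of at most $m$ conjugates of $\cent{\hat W}x$. So $|[W,x]|\le m$. Therefore $x\in\Delta$, a contradiction.

\smallskip
For $x',x''\in x^G$, write $x'\sim x''$ if $[F_c(x'):F_c(x')\cap F_c(x'')]=p^{o(c)}$. The groups $F_c(x')$ all have the same order, so $\sim$ is a $G$-invariant equivalence relation. Let $H$ be minimal among the subgroups of $G$ that contain $P$ and are transitive on $x^G/\!\sim$.

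\smallskip
\emph{Step 3: let $H_0$ be a Hall $p'$-subgroup of $H$, and let $t\in\cent P{H_0}$. If $|[F_c(x'),t]|=p^{o(c)}$ for some $x'\in x^G$, then $t\in\Delta$.}
Let $S\ge P$ be a Sylow $p$-subgroup of $H$, so that $H=H_0S$, and write $G=\bigcup_{i=1}^mg_iP$. By transitivity, there are $h_i\in H_0$ and $s_i\in S$ such that
$$x_i:=(x')^{g_is_i^{-1}}\sim(x')^{h_i}.$$
Since $h_i$ centralizes $t$, we obtain $|[F_c(x_i),t]|=p^{o(c)}$. By Lemma \ref{stab}(1), every member of $\hat V_c$ is fixed by a $G$-conjugate of $x'$, and so it has an $S$-conjugate in some $F_c(x_i)$. Lemma \ref{count} now gives $|[V_c,t]|=|[\hat V_c,t]|=p^{o(c)}$.

\smallskip
\emph{Step 4: conclusion.}
If $H=P$, then Step 3 with $t=x'=x$ gives $x\in\Delta$, which is false. So $H$ has a normal subgroup $B\ge P$ of prime index. By the minimality of $H$, the group $B$ is intransitive on $x^G/\!\sim$. Thus $H/B$ permutes the $B$-orbits regularly.

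Let $H_0$ and $L$ be the subgroups chosen for $(H,B)$ in Step 1. As $L$ is large, it contains some $x'\in x^G$. In case (i), let $g\in H-B$ normalize $L$. Then $x'\sim(x')^g$ by Lemma \ref{same}, so $g$ fixes a $B$-orbit, which is impossible. In case (ii), let $1\ne t\in\z L\cap\cent P{H_0}$. Then $t\in\Delta$ by Lemma \ref{same} and Step 3, against Step 2.

So $P$ is solvable, and it is center-by-finite by Lemma \ref{red}(2).
\end{proof}

\begin{cor}\label{fin}
If $G$ is finite in Setting \ref{hyp}, then $[G:\z P]$ is bounded in terms of $p$ and $\eps$.
\end{cor}
\begin{proof}
By Proposition \ref{dl}, it suffices to bound the derived length of $P$. Suppose that $(G_i,P_i,\cN_i)$ are finite examples, with the same $p$ and $\eps$, in which it tends to infinity. Define $U_{i,k}$ by
$$U_{i,k}/P_i^{(k+1)}=\z{P_i/P_i^{(k+1)}}.$$
These subgroups are normal in $G_i$ and decrease with $k$. By Proposition \ref{dl}, $[G_i:U_{i,k}]$ is bounded in terms of $\eps$ and $k$. For large $i$, the group $P_i/U_{i,k}$ has derived length at least $k$.

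By a diagonal argument we may assume that, for each $k$, the finite tower $G_i/U_{i,k}\to\dots\to G_i/U_{i,1}$, together with the images of $P_i$ and $\cN_i$, is eventually constant up to isomorphism. The inverse limit $(G,P,\cN)$ of these towers satisfies Setting \ref{hyp}, because all its finite levels do. But $P$ is not solvable, against Theorem \ref{prof}.
\end{proof}

We can now deduce the main result, whose statement we recall.

\begin{thm}
If $G$ is a finite solvable group with $\Pv G\le1-\eps$, and $M=\la\Nv G\ra$, then $[G:\z M]$ is bounded in terms of $\eps$.
\end{thm}
\begin{proof}
We have $[G:M]\le1/\eps$, and $M$ is nilpotent by Theorem \ref{inw}. Fix a prime $p$, and let $X$ be the $p$-complement of $M$. Put $P=M/X$, and let $\cN$ be the image of $\Nv G$ in $G/X$. If $\theta\in\irr P$ and $\chi\in\irr{G/X}$ lies over $\theta$, then $\chi_P$ is a sum of conjugates of $\theta$ and has no zero on $\cN$. So $(G/X,P,\cN)$ satisfies Setting \ref{hyp}.

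If $P$ is nonabelian, then one of its irreducible characters is induced from a normal subgroup of index $p$. This subgroup is large, so $p\le1/\eps$ by Lemma \ref{gen}(1). Thus only the primes $p\le1/\eps$ contribute to $[M:\z M]$, and Corollary \ref{fin} bounds the contribution of each of them.
\end{proof}

Corollary B follows, since the index of an abelian subgroup is an upper bound for the irreducible character degrees.

\end{document}
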